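\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[3D Euler equations with conservative noise]{3D Euler Equations with Conservative Noise: Global Well-posedness and Delayed Blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
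We show that an energy-conserving Stratonovich noise can prevent blow-up of the three-dimensional incompressible Euler equations. On $\R^3$ the noise is of transport type and is generated by three rigid rotations. On $\R^3$ or $\mathbb T^3$ it can also be a random Coriolis force, confined to arbitrarily high frequencies. If the intensity is $\lambda(\|u\|_{H^s})$, where $s>5/2$ and $\int^\infty\lambda(r)^2r^{-3}dr=\infty$, then every $H^{s+1}$ datum generates a unique global solution almost surely; the frequency cut-off needs one further mild condition on $\lambda$. Energy and helicity are constant along each path. If $\lambda$ is constant and there is no cut-off, the noise is linear, and the solution survives with high probability for a time of order $\lambda^2$.

\bigskip\noindent
\textbf{Keywords}: Euler equations; Transport noise; Regularization by noise; Lyapunov function; Resonances.\\
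\textbf{Mathematics Subject Classification (2020)}: 60H15, 60H50, 35Q31
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns regularization by noise for the incompressible Euler equations
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,
\end{equation}
on $\R^3$ or $\mathbb T^3$. For $s>5/2$ they are locally well posed in $H^s$ \cite{KP}, and their solutions satisfy
\begin{equation}\label{cubic}
\frac{d}{dt}\|u\|_{H^s}^2\le C\|u\|_{H^s}^3 .
\end{equation}
This inequality permits blow-up, and singularities do form from $C^{1,\alpha}$ data \cite{El}.

Hong, Li and Liu \cite{HLL} showed how noise can compensate a superlinear bound such as \eqref{cubic}. They treat equations $dX=\mathcal A(X)dt+\mathcal B(X)dW$ whose drift increases $\|X\|^2$ at a rate at most $g(\|X\|^2)+C$, and they require
\begin{equation}\label{HLLcond}
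g(\|u\|^2)+\|\mathcal B(u)\|_{HS}^2\le C(1+\|u\|^2)+\eta_0\frac{\|\mathcal B(u)^*u\|^2}{1+\|u\|^2},\qquad \eta_0<2 .
\end{equation}
Their model case is $\mathcal B(u)=c\|u\|^mu$. The idea is to let the intensity grow with the norm until the It\^o correction of a Lyapunov function outweighs the drift. For ordinary equations this goes back at least to \cite{AMR}.

For \eqref{euler}, Glatt-Holtz and Vicol \cite{GV} obtained global solutions with high probability from a linear It\^o noise. Almost sure results for superlinear It\^o noise are due to Tang and Wang \cite{TW} and to Bagnara, Maurelli and Xu \cite{BMX}, and Bagnara \cite{Ba} found a Stratonovich version. Recent results for the Navier--Stokes equations include \cite{BK,BZZ}. None of these noises conserves kinetic energy.

The standard conservative perturbation is transport noise, $\sum_j\xi_j\cdot\nabla u\circ dW^j$ with $\operatorname{div}\xi_j=0$; see \cite{MR,Fl}. Its effect on blow-up has been established for viscous equations \cite{FL,FGL,Ag}, where mixing enhances the dissipation. See also \cite{JR} for delayed blow-up under pseudo-transport noise, and \cite{CFH} for the local theory of the Euler equations with Lie transport noise. This leaves a basic question of the programme described in \cite{Fl}.

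\begin{quote}
\emph{Can a noise that conserves energy, and transport noise in particular, prevent blow-up of the 3D Euler equations?}
\end{quote}

To our knowledge no such noise was known. There is no viscosity to enhance, and energy conservation forces $\mathcal B(u)^*u=0$ in $L^2$.

\subsection{Well-posedness}
We answer the question affirmatively. Let $W$ be a Brownian motion in $\R^3$ and fix $s>5/2$. We consider the equation with transport noise on $\R^3$,
\begin{equation}\tag{T}\label{T}
du+u\cdot\nabla u\,dt+\nabla dp+\lambda(\|u\|_{H^s})\sum_{j=1}^3\xi_j\cdot\nabla u\circ dW^j=0,\qquad \xi_j(x)=e_j\times x,
\end{equation}
and the equation with Coriolis noise on $\R^3$ or $\mathbb T^3$,
\begin{equation}\tag{C}\label{C}
du+u\cdot\nabla u\,dt+\nabla dp+\lambda(\|u\|_{H^s})\sum_{j=1}^3e_j\times\Pi u\circ dW^j=0 .
\end{equation}
Here $\operatorname{div}u=0$, and $\Pi$ is the projection onto frequencies $|k|>N$, for a given $N\ge0$. The following statement is a special case of Theorems \ref{th1} and \ref{th2}.

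\begin{theorem}\label{intro1}
Let $\lambda(r)=\varepsilon(r-L)_+^b$ with $\varepsilon>0$, $L\ge0$ and $b\ge1$.
\begin{enumerate}[(i)]
\item For every divergence-free $u_0\in H^{s+1}$ (of mean zero on $\mathbb T^3$), each of \eqref{T} and \eqref{C} has a unique solution, which is global almost surely. It conserves energy and helicity pathwise and keeps all the Sobolev regularity of $u_0$.
\item The solution depends continuously on $u_0$, in probability.
\end{enumerate}
\end{theorem}

Three features deserve comment.
\begin{itemize}
\item The noise by itself preserves \emph{every} Sobolev norm. It therefore contains no hidden damping, and no function of $\|u\|_{H^s}$ alone can detect it.
\item In \eqref{C} the modes $|k|\le N$ receive no noise. As $N\to\infty$, the global solutions converge to the classical solution of \eqref{euler} for as long as the latter exists (Theorem \ref{thN}).
\item For $\lambda(r)=\varepsilon r$ all moments of $\|u_t\|_{H^s}$ are finite (Theorem \ref{thmom}). The estimates derived from \eqref{HLLcond} in \cite{HLL} are of order below one.
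\end{itemize}

\subsection{Delayed blow-up}
If $\lambda$ is constant, then \eqref{T} is the Euler equation with ordinary linear transport noise. Our second result is an inviscid counterpart of the delay of blow-up proved in \cite{FL,FGL}; see Theorem \ref{th3}.

\begin{theorem}\label{intro2}
Let $\lambda>0$ be constant, $N=0$ and $u_0\in H^{s+1}\setminus\{0\}$. For both equations and all $T>0$,
\[
\PP(u\text{ blows up in }[0,T])\le C\exp\Big(-\frac{c\lambda^2}{T\|u_0\|_{H^s}^2}\Big),
\]
where $c,C>0$ depend only on $s$.
\end{theorem}

\subsection{Proof strategy}
From \cite{HLL} we take the norm-dependent intensity and the plan of balancing the drift against the It\^o correction of a Lyapunov function. As radial functions are blind to our noise, we add a cubic term:
\[
\cV(u)=\mathrm{const}+\Psi(\|u\|_{H^s})+\frac{K(u)}{(1+\|u\|_{H^s}^2)^2}.
\]
The form $K$ is chosen so that its It\^o correction cancels the energy flux in \eqref{cubic}.

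A random rotation of the frame reduces \eqref{T} to \eqref{C}. In the helical variables of Waleffe \cite{Wa}, a triad $k_1+k_2+k_3=0$ with helicity signs $\sigma_j$ is damped by the It\^o correction at the rate $\frac12\lambda^2|\Phi|^2$, where $\Phi=\sum_j\sigma_jk_j/|k_j|$. To construct $K$ we must divide the flux by $|\Phi|^2$. The main observation is that $\Phi$ vanishes only on equilateral triads with equal signs, and that the flux vanishes there to third order. The quotient is Lipschitz, which is enough to differentiate $K$ along the Euler flow without losing a derivative.

Correctors of this kind come from the perturbed test function method \cite{PSV} and from normal forms \cite{Sh}. Our use of them is close to the modified energy of \cite{HITW}. Regularization by random oscillation is known for Schr\"odinger equations \cite{DT}. Fast rotation about a fixed axis is known to lengthen the life span of Euler flows, by dispersion on $\R^3$ \cite{KLT} and by averaging on suitable tori \cite{BMN}. A fixed axis sees only one component of $\Phi$, so nontrivial resonances remain in that setting. Our proof uses neither dispersive decay nor arithmetic conditions.

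\subsection{Structure of the paper}
Section \ref{s2} states the results, and Section \ref{s3} applies them to concrete noises. The proofs are in Section \ref{s4}. The Appendix collects the standard inequalities we use. Constants $c,C$ depend only on $s$ unless a subscript or the text says otherwise.

\section{Main results}\label{s2}

We write $u(x)=\int\hat u(k)e^{ik\cdot x}dk$. Here $dk$ is Lebesgue measure in the case of $\R^3$, and counting measure on $\mathbb Z^3\setminus\{0\}$ in the case of $\mathbb T^3=(\R/2\pi\mathbb Z)^3$. The $L^2$ product $\la\cdot,\cdot\ra$ is taken with respect to $(2\pi)^{-3}dx$, and its norm is $\|\cdot\|_0$. For $m>0$ put
\[
\|u\|_m^2=\int(1+|k|^{2m})|\hat u(k)|^2dk,\qquad |u|_A=\int|k||\hat u(k)|\,dk .
\]
From now on $H^m$ is the Hilbert space of real divergence-free fields with $\|u\|_m<\infty$, and $\la\cdot,\cdot\ra_m$ is its inner product. Since $s>5/2$, we have $|u|_A\le C\|u\|_s$. Let $\mathsf P$ be the Leray projection and $B(u)=\mathsf P(u\cdot\nabla u)$.

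\subsection{Well-posedness and continuous dependence}
For \eqref{C}, put $\cT_j\varphi=\Pi\mathsf P(e_j\times\varphi)$, and call every $\varphi\in H^0$ a test field. For \eqref{T}, put $N=0$ and $\cT_j\varphi=\mathsf P(\xi_j\cdot\nabla\varphi)$, and call $\varphi\in H^0$ a test field if $\hat\varphi\in C_c^\infty(\R^3\setminus\{0\})$. In both cases $\cT_j$ is skew-symmetric and maps test fields to test fields. We fix a filtered probability space carrying $W$ and satisfying the usual conditions.

\begin{definition}\label{def}
Let $\tau>0$ be a predictable stopping time. A solution on $[0,\tau)$ is an adapted process $u$ that starts at $u_0$, has paths in $C([0,\tau);H^s)\cap L^\infty_{\rm loc}([0,\tau);H^{s+1})$, and satisfies
\begin{equation}\label{weak}
d\la u,\varphi\ra=\Big(-\la B(u),\varphi\ra+\frac{\lambda_t^2}2\sum_j\la u,\cT_j^2\varphi\ra\Big)dt+\lambda_t\sum_j\la u,\cT_j\varphi\ra dW^j
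\end{equation}
for every test field $\varphi$, where $\lambda_t=\lambda(\|u_t\|_s)$. It is global if $\tau=\infty$ almost surely.
\end{definition}

We shall see that $\lambda_t$ has finite variation, so \eqref{weak} is indeed the It\^o form of the Stratonovich equation. Define
\[
\Psi(r)=\int_0^r\frac{2\rho\,\lambda(\rho)^2}{(1+\rho^2)^2}\,d\rho .
\]
Our conditions on the intensity are the following.
\begin{enumerate}
\item[$(\mathbf{A_1})$] (Regularity) The function $\lambda:[0,\infty)\to[0,\infty)$ is locally Lipschitz.
\item[$(\mathbf{A_2})$] (Strength) $\Psi(r)\to\infty$ as $r\to\infty$; equivalently, $\int_1^\infty\lambda(r)^2r^{-3}dr=\infty$.
\item[$(\mathbf{A_3})$] (Growth) If $N>0$, then $\lambda(r)^2\le C_\lambda(1+r^2)(1+\Psi(r))$ for some $C_\lambda$ and all $r$. If $N=0$, nothing is required and we put $C_\lambda=0$.
\end{enumerate}

\begin{theorem}\label{th1}
Assume $(\mathbf{A_1})$--$(\mathbf{A_3})$ and let $u_0\in H^{s+1}$. Then each of \eqref{T} and \eqref{C} has a unique global solution. Almost surely, for all $t\ge0$,
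\begin{equation}\label{cons}
\|u_t\|_0=\|u_0\|_0,\qquad \la u_t,\curl u_t\ra=\la u_0,\curl u_0\ra .
\end{equation}
If $u_0\in H^m$ with $m\ge s+1$, then $u\in L^\infty_{\rm loc}([0,\infty);H^m)$ almost surely. Moreover,
\begin{equation}\label{apriori}
\E\Psi(\|u_t\|_s)\le e^{\gamma t}\big(\Psi(\|u_0\|_s)+C(1+t)\big),\qquad \gamma=CC_\lambda N^{5/2}\|u_0\|_0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Assume $(\mathbf{A_1})$--$(\mathbf{A_3})$. Let $u_0^n,u_0\in H^{s+1}$ with $\|u_0^n-u_0\|_s\to0$. Then, for every $T$, the corresponding solutions satisfy $\sup_{t\le T}\|u^n_t-u_t\|_s\to0$ in probability.
\end{theorem}

\subsection{Delayed blow-up}
Under $(\mathbf{A_1})$ alone there is a unique maximal solution (Lemma \ref{local}). We denote its life time by $\tau^*$.

\begin{theorem}\label{th3}
Let $\lambda>0$ be constant, $N=0$ and $u_0\in H^{s+1}\setminus\{0\}$. For each of \eqref{T} and \eqref{C} and every $T>0$,
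\[
\PP\Big(\tau^*>T,\ \sup_{t\le T}\|u_t\|_s\le2\|u_0\|_s\Big)\ge1-C\exp\Big(-\frac{c\lambda^2}{T\|u_0\|_s^2}\Big).
\]
\end{theorem}

\begin{remark}
For constant intensity we prove delay only; the almost sure statement uses the dependence of $\lambda$ on the norm. The fields $\xi_j$ grow linearly, and we do not treat bounded fields of Kraichnan type. Nor do we treat the Lie transport noise of \cite{CFH}, which for rigid rotations is merely a change of frame.
\end{remark}

\section{Examples/Applications}\label{s3}

\subsection{Noise activated above a threshold}
Let $\lambda(r)=\varepsilon(r-L)_+^b$ with $b\ge1$. For large $r$, $\Psi(r)$ is comparable to $\log r$ if $b=1$ and to $r^{2b-2}$ if $b>1$. Hence $(\mathbf{A_1})$--$(\mathbf{A_3})$ hold, and Theorem \ref{intro1} follows. The solution obeys \eqref{euler} whenever $\|u_t\|_s<L$. If $N=0$ and $b>1$, then \eqref{apriori} gives
\[
\E\|u_t\|_s^{2b-2}\le C_{\varepsilon,L,b,u_0}(1+t).
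\]

\subsection{Quadratic noise}
For $\lambda(r)=\varepsilon r$ the noise has the same degree of homogeneity as the Euler nonlinearity.

\begin{theorem}\label{thmom}
Let $\lambda(r)=\varepsilon r$ with $\varepsilon>0$, and let $u_0\in H^{s+1}$. Then $\E\sup_{t\le T}\|u_t\|_s^q<\infty$ for all $q,T>0$. Almost surely,
\[
\limsup_{t\to\infty}t^{-1}\log(1+\|u_t\|_s^2)\le C\big(\varepsilon^{-2}+N^{5/2}\|u_0\|_0\big).
\]
\end{theorem}

\begin{proof}
With $Z=1+\|u\|_s^2$ we have $\Psi(\|u\|_s)=\varepsilon^2(\log Z+Z^{-1}-1)$ and $\lambda_t^2/Z_t\le\varepsilon^2$. Lemma \ref{lyap} therefore gives
\[
\varepsilon^2\log Z_t\le\varepsilon^2(1+\log Z_0)+C+C\big(1+\varepsilon^2N^{5/2}\|u_0\|_0\big)t+\cM_t,\qquad \la\cM\ra_t\le C\varepsilon^2t .
\]
By \eqref{bern}, $\sup_{t\le T}\cM_t$ has a Gaussian tail. Also $\cM_t/t\to0$ almost surely. Both assertions follow.
\end{proof}

\subsection{Noise at small scales}
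For large $N$, equation \eqref{C} is a globally solvable approximation of \eqref{euler} that retains both quadratic invariants.

\begin{theorem}\label{thN}
Assume $(\mathbf{A_1})$--$(\mathbf{A_3})$ and $N\ge1$. Let $u$ solve \eqref{C}, and let $\bar u\in C([0,T];H^s)$ solve \eqref{euler}, with the same datum $u_0\in H^{s+1}$. Then, almost surely,
\[
\sup_{t\le T}\|u_t-\bar u_t\|_0\le C_{T,\bar u}N^{1-s}.
\]
The constant is deterministic and does not depend on $\lambda$.
\end{theorem}

\begin{proof}
Put $y=(I-\Pi)\bar u$ and $w=u-y$. We have $\cT_jy=0$, and $\|u\|_0$ is constant. Thus \eqref{weak} yields
\[
\frac12\frac d{dt}\|w\|_0^2=-\la B(u)+\partial_ty,w\ra=-\la w\cdot\nabla y,w\ra-\la B(y)-B(\bar u)+\Pi B(\bar u),w\ra .
\]
The right side is at most $C\|\bar u\|_s\|w\|_0^2+CN^{1-s}\|\bar u\|_s^2\|w\|_0$. We conclude by Gronwall's lemma and the bound $\|\Pi\bar u\|_0\le N^{-s}\|\bar u\|_s$.
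\end{proof}

\section{Proof of main results}\label{s4}

Subsections \ref{s41} and \ref{s42} reduce both equations to one system and solve it locally. Subsections \ref{s43} and \ref{s44} construct the Lyapunov function. The theorems are deduced in Subsections \ref{s45} and \ref{s46}.

\subsection{Reduction to a rotating frame}\label{s41}
For $a\in\R^3$ put $\cR(a)v=\Pi\mathsf P(a\times v)$, and let $\cR_j=\cR(e_j)$. Write $\nu=k/|k|$. The component of $a$ orthogonal to $\nu$ contributes to $a\times\hat v(k)$ only a multiple of $\nu$, because $\nu\cdot\hat v(k)=0$. Hence
\begin{equation}\label{symbR}
\widehat{\cR(a)v}(k)=\mathbf 1_{\{|k|>N\}}(a\cdot\nu)\,\nu\times\hat v(k).
\end{equation}
So $\cR(a)$ is bounded and skew-adjoint on every $H^m$, and it commutes with $\curl$ and with radial Fourier multipliers. For any orthonormal basis $(a_j)$ of $\R^3$ we have $\sum_j\cR(a_j)^2=-\Pi$.

Let $A_j$ be the matrix with $A_jx=e_j\times x$. Put $\iota=1$ for \eqref{T} and $\iota=0$ for \eqref{C}. With $\lambda_t=\lambda(\|v_t\|_s)$, consider
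\begin{equation}\label{sys}
\begin{aligned}
dv&=-\Big(B(v)+\frac{\lambda_t^2}2\Pi v\Big)dt-\lambda_t\sum_j\cR(O^\top e_j)v\,dW^j,&v_0&=u_0,\\
dO&=\iota\Big(\lambda_t\sum_jA_jO\,dW^j-\lambda_t^2O\,dt\Big),&O_0&=I .
\end{aligned}
\end{equation}
We require of $v$ the path regularity in Definition \ref{def}. By \eqref{prod}, $v$ is then an It\^o process in $H^s$. Since $A_j^\top=-A_j$ and $\sum_jA_j^2=-2I$, we have $d(O^\top O)=0$, so $O_t\in SO(3)$.

Set $(\pi(O)v)(x)=Ov(O^\top x)$. On $\R^3$ this is a strongly continuous unitary representation of $SO(3)$ on each $H^m$. It commutes with $B$ and $\curl$, and
\begin{equation}\label{cov}
\pi(O)\cR(a)=\cR(Oa)\pi(O).
\end{equation}

\begin{lemma}\label{frame}
The formula $u=\pi(O)v$ is a bijection between solutions of \eqref{sys} and solutions in the sense of Definition \ref{def}.
\end{lemma}

\begin{proof}
For \eqref{C} we have $O\equiv I$, and the two formulations coincide. Consider \eqref{T}. For a test field $\varphi$ put
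\[
\cL_j\varphi=-\frac d{d\epsilon}\Big|_{\epsilon=0}\pi(e^{\epsilon A_j})\varphi=\xi_j\cdot\nabla\varphi-e_j\times\varphi .
\]
This field is divergence-free, so $\cT_j=\cL_j+\cR_j$. By \eqref{cov}, $\cL_j$ commutes with $\cR_j$.

Let $u$ satisfy \eqref{weak}. Define $O$ by the second equation of \eqref{sys} with $\lambda_t=\lambda(\|u_t\|_s)$, and put $v=\pi(O^\top)u$. Fix $\varphi$ and a closed annulus about the origin, not containing it, in which $\hat\varphi$ is supported. Let $X$ be the completion, in the norm $\|\hat\psi\|_{W^{2,2}}$, of the test fields $\psi$ with $\hat\psi$ supported in that annulus. The maps $\cT_j,\cT_j^2:X\to H^0$ are bounded, so $u$ is an It\^o process in $X^*$. The map $O\mapsto\pi(O)\varphi$ is smooth into $X$, and $\psi_t=\pi(O_t)\varphi$ satisfies
\[
d\psi=\frac{\lambda_t^2}2\sum_j\cL_j^2\psi\,dt-\lambda_t\sum_j\cL_j\psi\,dW^j .
\]
The product rule gives
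\begin{align*}
d\la u,\psi\ra={}&\Big(-\la B(u),\psi\ra+\frac{\lambda_t^2}2\sum_j\la u,(\cT_j^2-2\cT_j\cL_j+\cL_j^2)\psi\ra\Big)dt\\
&+\lambda_t\sum_j\la u,\cR_j\psi\ra dW^j .
\end{align*}
The operator in the first sum equals $\cR_j^2$. As $\la u,\psi\ra=\la v,\varphi\ra$, \eqref{cov} shows that this is the first equation of \eqref{sys} tested against $\varphi$.

Conversely, let $(v,O)$ solve \eqref{sys}, and put $\psi_t=\pi(O_t^\top)\varphi$. Then
\[
d\psi=\pi(O^\top)\Big(\frac{\lambda_t^2}2\sum_j\cL_j^2\varphi\,dt+\lambda_t\sum_j\cL_j\varphi\,dW^j\Big).
\]
Apply the product rule in $H^0$ to $\la v,\psi\ra=\la u,\varphi\ra$. By \eqref{cov}, the stochastic integral contains $\cR_j+\cL_j=\cT_j$, and the correction contains $\cR_j^2+2\cR_j\cL_j+\cL_j^2=\cT_j^2$. This is \eqref{weak}.
\end{proof}

The fields $u$ and $v$ have the same Sobolev norms and helicity, so we work with $v$. For a continuous polynomial $G$ on $H^s$ define
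\[
\cD_jG(v)=G'(v)[\cR_jv]=\frac d{d\epsilon}\Big|_{\epsilon=0}G(e^{\epsilon\cR_j}v).
\]
By L\'evy's theorem, $\beta=\int O^\top dW$ is a standard Brownian motion up to the life time. Since $\sum_j\cR_j^2=-\Pi$, It\^o's formula reads
\begin{equation}\label{ito}
dG(v)=\Big(-G'(v)[B(v)]+\frac{\lambda_t^2}2\sum_j\cD_j^2G(v)\Big)dt-\lambda_t\sum_j\cD_jG(v)\,d\beta^j .
\end{equation}
We have $\cD_jG=0$ when $G$ is the energy, the helicity or $\|\cdot\|_s^2$. Since $B(v)$ is orthogonal to $v$ and to $\curl v$, this proves \eqref{cons} up to the life time. It also gives
\begin{equation}\label{flux}
\frac d{dt}\|v\|_s^2=F(v):=-2\la B(v),v\ra_s .
\end{equation}

\subsection{Local solutions}\label{s42}

\begin{lemma}\label{local}
Assume $(\mathbf{A_1})$ and let $u_0\in H^{s+1}$. Then \eqref{sys} has a unique maximal solution. Its life time is $\tau^*=\lim_{L\to\infty}\tau_L$, where $\tau_L=\inf\{t:\|v_t\|_s\ge L\}$. If $u_0\in H^m$ with $m\ge s+1$, then
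\begin{equation}\label{high}
\|v_t\|_m\le e^{C_{m,L}t}\|u_0\|_m,\qquad t\le\tau_L .
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may also depend on $\lambda$.

\textbf{Step 1.} We prove existence. Fix $L>\|u_0\|_s$. Let $\vartheta:[0,\infty)\to[0,1]$ be Lipschitz, with $\vartheta=1$ on $[0,L]$ and $\vartheta=0$ on $[L+1,\infty)$. Let $J_n$ be the projection onto $|k|\le n$. In \eqref{sys} replace $B(v)$ by $\vartheta(\|v\|_s)J_nB(v)$, $\lambda(r)$ by $\lambda(r\wedge L)$, and $u_0$ by $J_nu_0$. The result is a stochastic differential equation in $J_nH^0\times\R^{3\times3}$ whose coefficients are Lipschitz on bounded sets.

Its solution $(v^n,O^n)$ has $O^n\in SO(3)$, and the noise drops out of the identity for $\|v^n\|_m^2$. By \eqref{kato},
\[
\frac d{dt}\|v^n\|_m^2\le C_m(L+1)\|v^n\|_m^2 .
\]
Hence $v^n$ is global and obeys the deterministic bound \eqref{high} for all $t$.

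Let $n\le n'$, $w=v^n-v^{n'}$, $\vartheta_n=\vartheta(\|v^n\|_s)$ and $Y=\|w\|_s^2+|O^n-O^{n'}|^2$. Then
\begin{align*}
&\la\vartheta_nJ_nB(v^n)-\vartheta_{n'}J_{n'}B(v^{n'}),w\ra_s\\
&\quad=\vartheta_n\la B(v^n),(J_n-I)w\ra_s+(\vartheta_n-\vartheta_{n'})\la B(v^n),w\ra_s+\vartheta_{n'}\la B(v^n)-B(v^{n'}),w\ra_s .
\end{align*}
By \eqref{prod}, \eqref{diff} and the $H^{s+1}$ bound, this is at most $C_{L,T,u_0}(n^{-1}+Y)$ in absolute value on $[0,T]$. All other coefficients are Lipschitz on bounded subsets of $H^s\times\R^{3\times3}$. It\^o's formula, the Burkholder--Davis--Gundy inequality and Gronwall's lemma now give $\E\sup_{t\le T}Y_t\le C_{L,T,u_0}/n$.

The limit $(v,O)$ is continuous in $H^s\times SO(3)$ and inherits \eqref{high}. Since $B:H^s\to H^{s-1}$ is continuous, it solves \eqref{sys} up to $\tau_L$.

\textbf{Step 2.} We prove uniqueness. Let $(v,O)$ and $(\tilde v,\tilde O)$ be solutions, possibly with different data, and put $Y=\|\tilde v-v\|_s^2+|\tilde O-O|^2$. Stop both when either $H^s$ norm reaches $L$. By It\^o's formula and \eqref{diff},
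\begin{equation}\label{super}
Y_t\exp\Big(-C_L\int_0^t(1+\|v_r\|_{s+1})\,dr\Big)\quad\text{is a nonnegative local supermartingale.}
\end{equation}
If $Y_0=0$, it vanishes identically. In particular the solutions of Step 1 are consistent in $L$, and they define a solution on $[0,\tau^*)$. This solution is maximal, because its $H^s$ norm is unbounded when $\tau^*<\infty$.
\end{proof}

\subsection{Resonances and symbol estimates}\label{s43}
For $k\ne0$, $\nu=k/|k|$ and a sign $\pm$, define
\[
P^\pm(k)z=\tfrac12\big(z-(\nu\cdot z)\nu\pm i\nu\times z\big),\qquad z\in\mathbb C^3 .
\]
These are orthogonal projections of rank one. Their sum is the symbol of $\mathsf P$, and
\begin{equation}\label{flip}
P^{\pm}(-k)=P^{\mp}(k)=\overline{P^\pm(k)} .
\end{equation}
On the range of $P^\pm(k)$, the operator $\curl$ acts as $\pm|k|$. By \eqref{symbR}, $\cR_j$ acts there as $\mp i\,e_j\cdot\nu$ if $|k|>N$.

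Let $\Gamma=\{\mathbf k=(k_1,k_2,k_3)\in(\R^3)^3:k_1+k_2+k_3=0\}$. Write $k_{\min}$ and $k_{\max}$ for the least and the greatest of the $|k_j|$. The middle one is at least $k_{\max}/2$. For $\mathbf k\in\Gamma$ with $k_{\min}>0$ and $\sigma\in\{\pm1\}^3$, put
\[
h_j=\sigma_j|k_j|,\qquad \Phi=\sum_{j=1}^3\frac{k_j}{h_j},\qquad
V=\det\begin{pmatrix}1&1&1\\h_1&h_2&h_3\\|h_1|^{2s}&|h_2|^{2s}&|h_3|^{2s}\end{pmatrix}.
\]
The next lemma locates the resonances.

\begin{lemma}\label{res}
We have $\delta:=\max_{i,j}|h_i-h_j|\le4k_{\max}|\Phi|$.
\end{lemma}

\begin{proof}
This is clear if $|\Phi|\ge1/2$, so assume $|\Phi|<1/2$. The unit vectors $\nu_j=k_j/h_j$ satisfy $\nu_1+\nu_2=\Phi-\nu_3$. Thus $1/2\le|\nu_1+\nu_2|\le3/2$, which gives $|\nu_1\cdot\nu_2|\le7/8$. Since $\sum_jh_j\nu_j=0$,
\[
h_3\Phi=(h_3-h_1)\nu_1+(h_3-h_2)\nu_2 .
\]
Therefore $h_3^2|\Phi|^2\ge\frac18\big((h_3-h_1)^2+(h_3-h_2)^2\big)\ge\delta^2/16$.
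\end{proof}

In particular $V=0$ wherever $\Phi=0$. Define a trilinear form on $\mathbb C^3$ by
\[
M^\sigma(\mathbf k)[z_1,z_2,z_3]=\frac V{|\Phi|^2}\det\big(P^{\sigma_1}(k_1)z_1,P^{\sigma_2}(k_2)z_2,P^{\sigma_3}(k_3)z_3\big),
\]
and put $M^\sigma=0$ where $\Phi=0$ or $k_{\min}=0$. Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ with $\chi_0=0$ on $[0,1]$ and $\chi_0=1$ on $[2,\infty)$. Put $\chi(\mathbf k)=\prod_j\chi_0(|k_j|/N)$ if $N>0$, and $\chi=1$ if $N=0$.

\begin{lemma}\label{symb}
Let $M$ be $M^\sigma$ or $\chi M^\sigma$. For all $\mathbf k\in\Gamma$ and $l\in\R^3$,
\begin{align}
|M(\mathbf k)|&\le Ck_{\min}k_{\max}^{2s},\label{M1}\\
|M(k_1+l,k_2-l,k_3)-M(\mathbf k)|&\le C|l||k_3|(k_{\max}+|l|)^{2s-1}.\label{M2}
\end{align}
The second bound also holds with the indices permuted.
\end{lemma}

\begin{proof}
We prove \eqref{M1} together with the following local statement, at points with $k_{\min}>0$:
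\begin{equation}\label{loc}
\text{for fixed $k_j$, the local Lipschitz constant of $M$ is at most }C|k_j|k_{\max}^{2s-1}.
\end{equation}
These imply \eqref{M2}. Indeed, we may assume $k_3\ne0$ and $l\ne0$. The segment joining the two arguments then meets $\{k_{\min}=0\}$ in at most two points, and $M$ is continuous there by \eqref{M1}. We integrate \eqref{loc} along the segment.

The function $M^\sigma$ is homogeneous of degree $2s+1$, so in Steps 1 and 2 we assume $k_{\max}=1$.

\textbf{Step 1.} Suppose that $k_{\min}\ge1/8$. Near such points $h_j$, $\Phi$ and the projections are smooth, with bounded derivatives. Let $f(h)=|h|^{2s}$. Then
\[
V=(h_2-h_1)(h_3-h_1)(h_3-h_2)\,f[h_1,h_2,h_3],
\]
where the second divided difference $f[h_1,h_2,h_3]$ is $C^1$ because $f$ is $C^3$. By Lemma \ref{res},
\[
|V|\le C\delta^3\le C|\Phi|^3,\qquad|\nabla V|\le C\delta^2\le C|\Phi|^2 .
\]
So $V/|\Phi|^2$ extends continuously by zero to $\{\Phi=0\}$, and its gradient is bounded off that set. It is therefore bounded and locally Lipschitz with a uniform constant. This gives \eqref{M1} and \eqref{loc}.

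\textbf{Step 2.} Suppose that $k_{\min}<1/8$. After relabelling, $k_1$ is the largest frequency and $k_3$ is the smallest. Write
\[
k_1=\zeta,\qquad k_2=-\zeta-\rho\theta,\qquad k_3=\rho\theta,
\]
and let $(\zeta,\rho,\theta)$ range over $\{1/2\le|\zeta|\le2\}\times[0,1/8]\times S^2$. The vectors $k_1/|k_1|$ and $-k_2/|k_2|$ differ by at most $2\rho/|\zeta|\le1/2$. Thus $|k_1/h_1+k_2/h_2|$ is at most $1/2$ if $\sigma_1=\sigma_2$, and at least $3/2$ otherwise. In both cases $|\Phi|\ge1/2$. Hence $M^\sigma=G(\zeta,\rho,\theta)$, where $G$ is $C^2$ up to $\rho=0$.

We claim that $G(\zeta,0,\theta)=0$. If $\sigma_1=\sigma_2$, then $h_1=h_2$ at $\rho=0$, so $V=0$. If $\sigma_1=-\sigma_2$, then $P^{\sigma_2}(-\zeta)=P^{\sigma_1}(\zeta)$ by \eqref{flip}. This projection has rank one, so the determinant in the definition of $M^\sigma$ vanishes. The claim follows, and with it
\[
|G|+|\nabla_\zeta G|+|\nabla_\theta G|\le C\rho,\qquad|\partial_\rho G|\le C .
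\]
The bound on $G$ is \eqref{M1}, and the bound on $\nabla_\zeta G$ is \eqref{loc} for $j=3$. The full gradient of $M^\sigma$ on $\Gamma$ is at most $C(|\nabla_\zeta G|+|\partial_\rho G|+\rho^{-1}|\nabla_\theta G|)\le C$. This is \eqref{loc} for $j=1,2$.

\textbf{Step 3.} We insert the cut-off. Uniformly in $N$ we have $|\nabla_{k_i}\chi|\le C/|k_i|$. For $i\ne j$ we also have $k_{\min}k_{\max}\le2|k_i||k_j|$. Hence \eqref{M1} gives $|M^\sigma||\nabla_{k_i}\chi|\le C|k_j|k_{\max}^{2s-1}$, and \eqref{loc} holds for $\chi M^\sigma$.
\end{proof}

\subsection{Energy estimates}\label{s44}
We abbreviate $M(\mathbf k)[\hat v(k_1),\hat v(k_2),\hat v(k_3)]$ to $M[\hat v]$, and write $\int_\Gamma$ for integration with respect to $dk_1dk_2$. Let $v\in H^{s+1}$. Since $B(v)=-\mathsf P(v\times\curl v)$, the flux in \eqref{flux} is
\[
F(v)=2\sum_\sigma\int_\Gamma h_2|h_3|^{2s}\det\big(P^{\sigma_1}(k_1)\hat v(k_1),P^{\sigma_2}(k_2)\hat v(k_2),P^{\sigma_3}(k_3)\hat v(k_3)\big).
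\]
The determinant is antisymmetric in the three pairs $(k_j,\sigma_j)$. We may therefore replace $h_2|h_3|^{2s}$ by its antisymmetrization $V/6$, and obtain
\[
F(v)=\frac13\sum_\sigma\int_\Gamma|\Phi|^2M^\sigma[\hat v].
\]
Now define
\[
K(v)=\frac23\sum_\sigma\int_\Gamma\chi M^\sigma[\hat v],\qquad
F_N(v)=\frac13\sum_\sigma\int_\Gamma\chi|\Phi|^2M^\sigma[\hat v],\qquad
Q(v)=-K'(v)[B(v)] .
\]
These quantities are real, by \eqref{flip} and the substitution $\mathbf k\mapsto-\mathbf k$.

\begin{lemma}\label{corr}
$K$ is a continuous cubic form on $H^s$, and
\begin{equation}\label{poisson}
\frac12\sum_j\cD_j^2K=-F_N .
\end{equation}
For $v\in H^{s+1}$,
\begin{align}
|K(v)|+|\cD_jK(v)|+|F(v)|&\le C\|v\|_s^3,\label{K1}\\
|F(v)-F_N(v)|&\le CN^{5/2}\|v\|_0\|v\|_s^2,\label{K2}\\
|Q(v)|&\le C\|v\|_s^4 .\label{K3}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} In \eqref{M1}, share the factor $k_{\max}^{2s}$ equally between the two largest frequencies. The Cauchy--Schwarz inequality gives $\int_\Gamma|M^\sigma[\hat v]|\le C|v|_A\|v\|_s^2$. The same argument bounds the associated trilinear form on $H^s$. As $|\Phi|\le3$ and $\cR_j$ is a contraction on $H^s$, this proves continuity and \eqref{K1}.

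Where $\chi\ne1$ we have $k_{\min}\le2N$. In the estimate of $F-F_N$ we may thus replace $|v|_A$ by $\int_{|k|\le2N}|k||\hat v|\,dk\le CN^{5/2}\|v\|_0$. This is \eqref{K2}.

Where $\chi\ne0$, all three frequencies exceed $N$. Replacing $v$ by $e^{\epsilon\cR_j}v$ then multiplies $M^\sigma[\hat v]$ by $e^{-i\epsilon e_j\cdot\Phi}$. So $\sum_j\cD_j^2$ multiplies it by $-|\Phi|^2$, which gives \eqref{poisson}.

\textbf{Step 2.} We prove \eqref{K3}. Put $M=\frac23\sum_\sigma\chi M^\sigma$. The Leray projection in $B(v)$ is absorbed by the projections $P^\pm$. Therefore
\begin{equation}\label{quart}
Q(v)=-i\int_{l+q_1+q_2+q_3=0}\ \sum_{j=1}^3(\hat v(l)\cdot q_j)\,M_j[\hat v(q_1),\hat v(q_2),\hat v(q_3)]\,dq_1dq_2dq_3,
\end{equation}
where
\[
M_1=M(q_1+l,q_2,q_3),\qquad M_2=M(q_1,q_2+l,q_3),\qquad M_3=M(q_1,q_2,q_3+l).
\]
Each of the three integrals converges absolutely for $v\in H^{s+1}$, by \eqref{M1}.

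Consider the region where $|q_3|\ge|q_1|,|q_2|$; the other two regions are treated in the same way. There $|l|\le3|q_3|$. Incompressibility gives $\sum_j\hat v(l)\cdot q_j=-\hat v(l)\cdot l=0$, so
\[
\sum_j(\hat v(l)\cdot q_j)M_j=(\hat v(l)\cdot q_1)(M_1-M_3)+(\hat v(l)\cdot q_2)(M_2-M_3).
\]
The second argument of $M$ is fixed in $M_1-M_3$, and the first is fixed in $M_2-M_3$. By \eqref{M2},
\[
|M_1-M_3|\le C|l||q_2||q_3|^{2s-1},\qquad|M_2-M_3|\le C|l||q_1||q_3|^{2s-1}.
\]
The integrand of \eqref{quart} is thus bounded by
\[
C|l||q_1||q_2||q_3|^{2s-1}\,|\hat v(l)||\hat v(q_1)||\hat v(q_2)||\hat v(q_3)| .
\]
The largest of $|l|,|q_1|,|q_2|$, call it $a$, is at least $|q_3|/3$. Hence $a|q_3|^{2s-1}\le Ca^s|q_3|^s$. Apply the Cauchy--Schwarz inequality to these two frequencies, and integrate over the remaining two. We obtain $|Q(v)|\le C|v|_A^2\|v\|_s^2\le C\|v\|_s^4$.
\end{proof}

By \eqref{K1} there is $C_0$ with $|K(v)|\le C_0(1+\|v\|_s^2)^2$. Our Lyapunov function is
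\[
\cV(v)=1+C_0+\Psi(\|v\|_s)+\frac{K(v)}{(1+\|v\|_s^2)^2}.
\]
It satisfies
\begin{equation}\label{equiv}
1+\Psi(\|v\|_s)\le\cV(v)\le1+2C_0+\Psi(\|v\|_s).
\end{equation}

\begin{lemma}\label{lyap}
Assume $(\mathbf{A_1})$ and put $Z_t=1+\|v_t\|_s^2$. On $[0,\tau^*)$ we have $d\cV(v_t)=b_t\,dt+d\cM_t$, where $\cM$ is a continuous local martingale starting at zero and
\[
|b_t|\le C+CN^{5/2}\|u_0\|_0\frac{\lambda_t^2}{Z_t},\qquad d\la\cM\ra_t\le C\frac{\lambda_t^2}{Z_t}\,dt .
\]
\end{lemma}

\begin{proof}
By \eqref{flux}, $dZ=F\,dt$. Since $\Psi(\|v\|_s)=\int_1^Z\lambda(\sqrt{z-1})^2z^{-2}dz$, the ordinary chain rule gives
\[
d\Psi(\|v\|_s)=\lambda_t^2Z^{-2}F\,dt .
\]
By \eqref{ito} and \eqref{poisson},
\begin{equation}\label{dK}
dK(v)=(Q-\lambda_t^2F_N)\,dt-\lambda_t\sum_j\cD_jK\,d\beta^j .
\end{equation}
Combining these identities, we find
\[
b=\frac Q{Z^2}-\frac{2FK}{Z^3}+\frac{\lambda_t^2(F-F_N)}{Z^2},\qquad d\cM=-\frac{\lambda_t}{Z^2}\sum_j\cD_jK\,d\beta^j .
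\]
The bounds follow from \eqref{K1}--\eqref{K3} and the conservation of $\|v\|_0$.
\end{proof}

\subsection{Proof of well-posedness}\label{s45}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{lyap}, $(\mathbf{A_3})$ and \eqref{equiv}, we have $b_t\le C+\gamma\cV(v_t)$. So the drift of $e^{-\gamma t}\cV(v_t)$ is at most $C$. The process $\cM_{\cdot\wedge\tau_L}$ is a martingale, because its bracket grows at a bounded rate. Taking expectations and using \eqref{equiv} again,
\begin{equation}\label{stopped}
\E\Psi(\|v_{t\wedge\tau_L}\|_s)\le e^{\gamma t}\big(\Psi(\|u_0\|_s)+C(1+t)\big).
\end{equation}
For $L>\|u_0\|_s$ the left side is at least $\Psi(L)\PP(\tau_L\le t)$. By $(\mathbf{A_2})$, $\PP(\tau_L\le t)\to0$ as $L\to\infty$, for every $t$. Thus $\tau^*=\infty$ almost surely.

Lemmas \ref{frame} and \ref{local} now give existence, uniqueness and the persistence of regularity. The identities \eqref{cons} were proved after \eqref{ito}. Finally, \eqref{apriori} follows from \eqref{stopped} and Fatou's lemma.
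\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $(v^n,O^n)$ and $(v,O)$ solve \eqref{sys} with data $u_0^n$ and $u_0$, and put $Y^n=\|v^n-v\|_s^2+|O^n-O|^2$. Let $\varrho_n$ be the first time at which either $H^s$ norm reaches $L$. For $\epsilon\in(0,1)$, the statements \eqref{super}, \eqref{high} and \eqref{ville} give
\[
\PP\Big(\sup_{t\le T\wedge\varrho_n}Y^n_t\ge\epsilon\Big)\le C_{\lambda,L,T,u_0}\,\epsilon^{-1}\|u_0^n-u_0\|_s^2 .
\]
Outside this event, $\tau_{L-1}>T$ forces $\varrho_n>T$; here $\tau_{L-1}$ refers to $v$. Hence
\[
\limsup_{n\to\infty}\PP\Big(\sup_{t\le T}Y^n_t\ge\epsilon\Big)\le\PP(\tau_{L-1}\le T),
\]
and the right side tends to zero as $L\to\infty$. It remains to write
\[
u^n-u=\pi(O^n)(v^n-v)+(\pi(O^n)-\pi(O))v .
\]
Both terms tend to zero uniformly on $[0,T]$ in probability, since $\pi$ is unitary and strongly continuous and $\{v_t:t\le T\}$ is compact in $H^s$.
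\end{proof}

\subsection{Proof of delayed blow-up}\label{s46}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $r=\|u_0\|_s$, $\tau=\tau_{2r}$ and $\eta=Tr^2/\lambda^2$. It suffices to show that $\PP(\tau\le T)\le Ce^{-c/\eta}$.

By \eqref{flux} and \eqref{K1}, $3r^2\le Cr^3\tau$. So the probability is zero unless $Tr\ge c$, which we now assume. As $N=0$, we have $F_N=F$. As $\lambda$ is constant, \eqref{flux} and \eqref{dK} give
\[
d\big(\|v\|_s^2+\lambda^{-2}K(v)\big)=\lambda^{-2}Q\,dt-\lambda^{-1}\sum_j\cD_jK\,d\beta^j .
\]
Define the martingale
\[
\mathcal N_t=-\frac1{\lambda r^2}\sum_j\int_0^{t\wedge\tau\wedge T}\cD_jK\,d\beta^j .
\]
By \eqref{K1}, $\la\mathcal N\ra_\infty\le C_1\eta$. On $\{\tau\le T\}$, the bounds \eqref{K1} and \eqref{K3} yield
\[
3\le C\frac r{\lambda^2}+C\eta+\mathcal N_T\le C_2\eta+\mathcal N_T,
\]
where the last step uses $Tr\ge c$. If $C_2\eta\le2$, then \eqref{bern} gives
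\[
\PP(\tau\le T)\le\PP(\mathcal N_T\ge1)\le e^{-1/(2C_1\eta)} .
\]
If $C_2\eta>2$, then $Ce^{-1/(2C_1\eta)}\ge1$ for $C=e^{C_2/(4C_1)}$, and there is nothing to prove.
\end{proof}

\section{Appendix}

The following estimates are classical (cf.~\cite{KP}).

\begin{lemma}
For divergence-free fields $v,\tilde v,w$ with enough regularity for both sides to be defined,
\begin{align}
\|v\cdot\nabla w\|_m&\le C_m\|v\|_m\|w\|_{m+1},&&m>3/2,\label{prod}\\
|\la v\cdot\nabla w,w\ra_m|&\le C_m\big(|v|_A\|w\|_m+\|v\|_m|w|_A\big)\|w\|_m,&&m\ge1,\label{kato}\\
|\la B(\tilde v)-B(v),\tilde v-v\ra_s|&\le C\big(\|\tilde v\|_s+\|v\|_{s+1}\big)\|\tilde v-v\|_s^2 .\label{diff}
\end{align}
\end{lemma}

\begin{proof}
The first bound is the algebra property of Sobolev spaces. For the second, let $\Lambda=(-\Delta)^{1/2}$. Since $\operatorname{div}v=0$, the left side equals $|\la[\Lambda^m,v\cdot\nabla]w,\Lambda^mw\ra|$. Now use Young's convolution inequality and
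\[
\big||l+q|^m-|q|^m\big|\,|q|\le C_m\big(|l||q|^m+|l|^m|q|\big).
\]
For the third, put $w=\tilde v-v$, write $B(\tilde v)-B(v)=\mathsf P(\tilde v\cdot\nabla w+w\cdot\nabla v)$, and apply the first two.
\end{proof}

We also use two standard maximal inequalities; see \cite{RY}.

\begin{lemma}
Let $a>0$. If $X$ is a nonnegative continuous local supermartingale, then
\begin{equation}\label{ville}
\PP\big(\sup\nolimits_tX_t\ge a\big)\le\E X_0/a .
\end{equation}
If $\mathcal N$ is a continuous local martingale with $\mathcal N_0=0$ and $\la\mathcal N\ra_\infty\le\kappa$ for a constant $\kappa>0$, then
\begin{equation}\label{bern}
\PP\big(\sup\nolimits_t\mathcal N_t\ge a\big)\le e^{-a^2/(2\kappa)} .
\end{equation}
\end{lemma}

\end{document}
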